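\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\title{On arithmetic progressions in product sets of complex numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhelezov proved that the product set of $n$ positive integers contains no arithmetic progression longer than $O(n\log n)$. For $n$ complex numbers he obtained $O(n^{3/2})$, and $O(n^{1+\varepsilon})$ under GRH, and he asked whether the integer bound persists. We show unconditionally that it does, and that the maximal length is $(2+o(1))n\log n$. We also treat generalized progressions and small subsets of prime fields.
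\end{abstract}

\maketitle

\section{Introduction}

A product set $B\cdot B:=\{bb' : b,b'\in B\}$ is expected to contain little additive structure. One way to measure this is to ask how large $B$ must be for $B\cdot B$ to contain an arithmetic progression of length $N$. For the progression $\{1,\dots,N\}$ and sets of positive integers, a construction of Erd\H os~\cite{Erdos} shows that $\pi(N)+O(N^{2/3})$ elements suffice, and Pach and S\'andor~\cite{PS} found the order of the second term. Arbitrary progressions were studied by Zhelezov~\cite{Zh1,Zh2,Zh3}, who proved that $\pi(N)$ remains the correct main term for positive integers.

Much less was known for real or complex numbers. Let $L(n)$ be the greatest length of an arithmetic progression contained in $B\cdot B$ for some $B\subset\C$ with $|B|=n$. Zhelezov showed in~\cite{Zh1} that
\[
n\log n\ll L(n)\ll n^{3/2},
\]
and suggested that the lower bound may be the truth. In~\cite{Zh2} he deduced $L(n)\ll_\varepsilon n^{1+\varepsilon}$ from the Generalized Riemann Hypothesis, and recorded as open the problem of improving the exponent $3/2$ unconditionally. We determine $L(n)$ asymptotically.

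\begin{theorem}\label{main}
The smallest set $B\subset\C$ such that $B\cdot B$ contains an arithmetic progression of length $N$ has $\pi(N/2)+O(N^{2/3})$ elements. Consequently
\[
L(n)=(2+o(1))\,n\log n\qquad\text{as }n\to\infty .
\]
\end{theorem}

The factor $2$ comes from the progression $\{-M,\dots,M\}$. For a finite set $A\subset\C$, let $\rk(A)$ be the rank of the multiplicative group generated by the non-zero elements of $A$. If $A\subseteq B\cdot B$ then $|B|\geq\rk(A)$, so the lower bound in Theorem~\ref{main} is a consequence of the next result.

\begin{theorem}\label{rank}
If $N$ is sufficiently large, then every arithmetic progression $P\subset\C$ of length $N$ satisfies
\begin{equation}\label{rk1}
\rk(P)\geq\pi(N/2),
\end{equation}
and equality holds for some $P$. Moreover, uniformly over all $P$ with $0\notin P$,
\begin{equation}\label{rk2}
\rk(P)\geq(c_0-o(1))\frac{N}{\log N},\qquad c_0:=\frac{47}{60}-\frac{2\log2}{5}=0.5060\dots.
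\end{equation}
\end{theorem}

For a fixed algebraic irrational $\beta$, a lemma of Cassels~\cite{Cassels} (see also~\cite{Mine}) shows that a positive proportion of the numbers $1-\beta,\dots,N-\beta$ are multiplicatively independent once $N$ is large in terms of $\beta$. In our problem the degree and the height of $\beta$ may grow with $N$, and Theorem~\ref{rank} is uniform in both. By comparison, the uniform bound of Beukers and Schlickewei~\cite{BS} for the unit equation gives $\rk(P)\gg\log N$.

Zhelezov~\cite[Section 5]{Zh1} also raised the corresponding question for generalized progressions. We answer it up to a power of the logarithm.

\begin{theorem}\label{gap}
Let $P\subset\C$ be a proper generalized arithmetic progression of dimension $d$, whose size $N$ is large in terms of $d$. Then
\[
\rk(P)\gg_d N(\log N)^{-9d-15}.
\]
In particular, if $P\subseteq B\cdot B$ and $|B|=n$, then $N\ll_d n(\log n)^{9d+15}$.
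\end{theorem}

Finally, it is conjectured in~\cite{Zh1} that for $B\subset\F_p$ with $|B|<c\sqrt p$, progressions in $B\cdot B$ have length at most $|B|^{1+o(1)}$. It is observed there that a theorem of Grosu~\cite{Grosu} gives $O(|B|^{3/2})$ when $|B|\ll\log\log\log p$.

\begin{theorem}\label{ff}
Let $B\subset\F_p$ have $n\geq2$ elements, and let $k\geq2$ be an integer with $n^{6k^2}<p$. Then every arithmetic progression in $B\cdot B$ has length $O(n^{1+1/k}\log n)$, with an absolute implied constant.
\end{theorem}

This proves the conjecture for $n=p^{o(1)}$, and gives the sharp order $n\log n$ when $\log n$ is at most a small multiple of $(\log p)^{1/3}$. We do not reach the full range $n<c\sqrt p$. We also leave open whether $c_0$ can be replaced by $1$ in~\eqref{rk2}, which would be best possible.

\subsection{Sketch of the argument}

After scaling, the progression consists of the numbers $j-\beta$ with $1\leq j\leq N$, and we may assume that $\beta$ is algebraic, of degree $D$ and with minimal polynomial $F$. Each valuation of $\Q(\beta)$ gives a vector in $\R^N$, and the rank is at least the dimension of the span of these vectors. A prime $p>N/K$ gives vectors with at most $K$ non-zero entries, so we want to find many large primes dividing the values of $F$.

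In~\cite{Zh2} such primes come from the Chebotarev density theorem, which is where GRH is needed. Instead, we split each $F(j)$ into its $N/K$-smooth part and its rough part. The average of $\log|F(j)|$ is at least $D(\log N-O(1))$. However the primes split in $\Q(\beta)$, the smooth part accounts for at most $D(\log(N/K)+O(1))$ of this, once a few values of $j$ are deleted. The rough parts must supply the difference. This comparison goes back to Chebyshev, and the deletion to Erd\H os; see~\cite{Moree}, and~\cite[Lemma 3.2]{Zh2} for its use with integer progressions.

Two difficulties remain. When $D$ is large, Erd\H os's deletion could remove every $j$, and the vectors attached to large primes could be far from independent. We handle both by writing the dimension as the trace of an orthogonal projection and working with its diagonal entries. A first, crude, application shows that small rank forces $D=O(1)$. A second one keeps track of constants and gives $c_0$, which is just larger than $1/2$.

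\subsection{Notations}

We use $O$, $o$ and $\ll$ in the usual way, with subscripts for any dependence on parameters. The letter $p$ denotes a prime, $v_p$ is the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, and $\gamma$ is Euler's constant. The Euclidean norm is $\|\cdot\|$, and $\delta_j$ is the $j$-th standard basis vector. Arithmetic progressions have non-zero difference. A proper generalized arithmetic progression of dimension $d$ is a set $\{\alpha_0+x_1\alpha_1+\dots+x_d\alpha_d : x_i\in\Z,\ 0\leq x_i\leq L_i\}$ in which all the listed sums are distinct.

\section{Lemmata}

Let $J$ be a finite set and $W$ a subspace of $\R^J$. We write $\ell(j)$ for the $j$-th diagonal entry of the orthogonal projection onto $W$. These numbers are known as leverage scores. The first two lemmas are local forms of the familiar method of bounding a rank by traces; compare~\cite{Alon,BDWY}.

\begin{lemma}\label{lev}
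We have $\ell(j)\geq0$ and $\sum_{j\in J}\ell(j)=\dim W$. For all $g\in W$ and $j\in J$,
\[
g(j)^2\leq\ell(j)\|g\|^2\qquad\text{and}\qquad\ell(j)\geq2g(j)-\|g\|^2 .
\]
\end{lemma}

\begin{proof}
The projection $\Pi$ has trace $\dim W$, and $\ell(j)=\|\Pi\delta_j\|^2$. Since $g(j)=\langle g,\Pi\delta_j\rangle$, the two bounds follow from the Cauchy--Schwarz inequality and from $\|g-\Pi\delta_j\|^2\geq0$.
\end{proof}

\begin{lemma}\label{star}
Let $u_1,\dots,u_s\in W$ be such that the supports of any two of them meet only at $j$. Suppose that $x_i:=u_i(j)>0$ and $x_1+\dots+x_s\leq m$. Then
\[
\ell(j)\geq\sum_{i=1}^s\frac{x_i^2}{\|u_i\|^2-x_i^2+mx_i}.
\]
\end{lemma}

\begin{proof}
Put $R_i=\|u_i\|^2-x_i^2$, $w_i=x_i/(R_i+mx_i)$ and $g=\sum_i w_iu_i$. The sum in the statement is $g(j)$. By the Cauchy--Schwarz inequality,
\[
\|g\|^2=\Big(\sum_i w_ix_i\Big)^2+\sum_i w_i^2R_i\leq\sum_i w_i^2(mx_i+R_i)=g(j),
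\]
and Lemma~\ref{lev} gives $\ell(j)\geq g(j)$.
\end{proof}

Suppose that a vector has $k$ non-zero entries, one equal to $x$ and the others equal to $1$. Its total contribution to Lemma~\ref{star}, summed over the points $j$ of its support, is
\[
V_m(k,x):=\frac{x^2}{k-1+mx}+\frac{k-1}{k-2+x^2+m}.
\]

\begin{lemma}\label{num}
Let $k,x\geq1$ be integers and $m\geq\max\{2,x\}$, with $m\geq3$ if $x=2$. Then
\[
mV_m(k,x)\geq\Phi(k)+\tfrac25(x-1),\qquad\text{where }\ \Phi(k):=\min\Big\{\frac{2k}5,\frac{2k}{k+1}\Big\}.
\]
\end{lemma}

\begin{proof}
The left side is non-decreasing in $m$, so it suffices to consider the least admissible $m$. If $x=1$, then $2V_2(k,1)=2k/(k+1)$. If $x=2$, then $3V_3(k,2)=3(k+3)/(k+5)$. This is at least $2$ for $k\leq4$, where $\Phi(k)\leq8/5$, and at least $12/5$ for $k\geq5$, where $\Phi(k)<2$. If $x\geq3$, we use $(k-1+x^2)^2\geq4(k-1)x^2$ to get
\[
xV_x(k,x)=x-\frac{x(x-1)(k-1)}{(k-1+x^2)(k-2+x^2+x)}\geq x-\frac{x-1}{4x}\geq x-\frac{x-1}{12}.
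\]
The last expression equals $1+\frac{31}{60}(x-1)+\frac25(x-1)$, which exceeds $2+\frac25(x-1)$.
\end{proof}

The next lemma is the observation behind Erd\H os's deletion argument.

\begin{lemma}\label{erd}
Let $J=\{1,\dots,N\}$, and let $\xi\in\overline{\Q}_p\setminus J$ satisfy $v_p(\xi)\geq0$. Put $f_\xi(j)=v_p(j-\xi)$, and let $j_\xi\in J$ maximize $f_\xi$. Then $0\leq f_\xi(j)\leq v_p(j-j_\xi)$ for $j\neq j_\xi$, and
\[
\sum_{j\neq j_\xi}f_\xi(j)\leq\frac N{p-1},\qquad\sum_{j\neq j_\xi}f_\xi(j)^2\leq\frac{6N}p .
\]
Both sums vanish if $p\geq N$.
\end{lemma}

\begin{proof}
The first claim is the ultrametric inequality. At most $(N-1)/p^\nu$ elements $j\neq j_\xi$ of $J$ satisfy $p^\nu\mid j-j_\xi$. It remains to note that $\sum_{\nu\geq1}p^{-\nu}=1/(p-1)$ and $\sum_{\nu\geq1}(2\nu-1)p^{-\nu}=(p+1)/(p-1)^2\leq6/p$.
\end{proof}

We shall also use a standard bound for lattice points.

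\begin{lemma}\label{bli}
Let $\Lambda\subseteq\Z^d$ be a subgroup of finite index $\Delta$. Let $S$ be a finite subset of a coset of $\Lambda$, not contained in an affine hyperplane. Then $|S|\ll_d\vol(\operatorname{conv}S)/\Delta$.
\end{lemma}

\begin{proof}
Blichfeldt's inequality~\cite{Blichfeldt} states that $|S|\leq d!\vol(\operatorname{conv}S)/\Delta+d$. The volume is at least $\Delta/d!$, since $S$ contains the vertices of a simplex.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{rank}}

Let $N$ be large, $J=\{1,\dots,N\}$ and $\beta\in\C\setminus J$, and put $r=\rk\{j-\beta:j\in J\}$. If $\beta$ is transcendental then $r=N$, so we assume that $\beta$ is algebraic. Let
\[
F(X)=a\prod_{i=1}^D(X-\beta_i)\in\Z[X],\qquad a\geq1,
\]
be its primitive minimal polynomial, and let $\Delta\neq0$ be the discriminant of $F$. We set
\[
R_i:=\max\{N,|\beta_i|\},\qquad h:=\frac1D\Big(\log a+\sum_{i=1}^D\log\frac{R_i}N\Big)\geq0 .
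\]
Since $|j-\beta_i|\leq2R_i$ and $|\beta_i-\beta_{i'}|\leq2R_iR_{i'}/N$, we have
\begin{equation}\label{size}
\log|F(j)|\leq D(\log2N+h)\quad(j\in J),\qquad\log|\Delta|\leq D^2(\log2N+2h).
\end{equation}

Let $W\subseteq\R^J$ consist of the vectors $j\mapsto\chi(j-\beta)+t$, where $\chi:\Q(\beta)^\times\to\R$ is a homomorphism and $t\in\R$. Then $\dim W\leq r+1$.

Let $Z_p$ be the set of roots $\xi\in\overline{\Q}_p$ of $F$ with $v_p(\xi)\geq0$. Each of them defines an embedding of $\Q(\beta)$, so the vector $f_\xi$ of Lemma~\ref{erd} lies in $W$. By Gauss's lemma, $v_p(a)+\sum_\xi\min\{0,v_p(\xi)\}=0$, where the sum is over all the roots. Therefore
\begin{equation}\label{gauss}
v_p(F(j))=\sum_{\xi\in Z_p}f_\xi(j),\qquad\sum_{\substack{\xi,\xi'\in Z_p\\ \xi\neq\xi'}}v_p(\xi-\xi')\leq v_p(\Delta).
\end{equation}
For the second bound, apply $v_p(\xi-\xi')\geq\min\{0,v_p(\xi)\}+\min\{0,v_p(\xi')\}$ to the remaining pairs of roots.

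Each $f_\xi$ is supported on at most one residue class modulo $p$, and is positive on the whole of that class in $J$. Summing the $f_\xi$ with $f_\xi(j)>0$, we see that $W$ contains the vector
\begin{equation}\label{upj}
u_{p,j}(i):=\begin{cases}v_p(F(i))&\text{if }i\equiv j\pmod p,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Bounding the degree and the height}

\begin{proposition}\label{bdd}
If $N$ is sufficiently large and $r\leq N/\log N$, then $D$ and $h$ are bounded by an absolute constant.
\end{proposition}

\begin{proof}
Let $J'=\{j\in J:\ell(j)<1/2\}$. By Lemma~\ref{lev} we have $|J\setminus J'|\leq3N/\log N$ and
\begin{equation}\label{spike}
g(j)^2\leq\sum_{i\neq j}g(i)^2\qquad(g\in W,\ j\in J').
\end{equation}
Together with Lemma~\ref{erd}, this shows that for $\xi\in Z_p$
\begin{equation}\label{fmax}
f_\xi(j)\leq\sqrt{6N/p}\qquad(j\in J'),
\end{equation}
and that $f_\xi$ vanishes on $J'$ if $p\geq N$. By~\eqref{gauss} and the estimates of Chebyshev and Mertens, for $2\leq Y\leq N$ we get
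\begin{equation}\label{smooth}
\sum_{j\in J'}\sum_{p\leq Y}v_p(F(j))\log p\leq D\sum_{p\leq Y}\Big(\frac N{p-1}+\sqrt{\frac{6N}p}\Big)\log p\leq DN(\log Y+O(1)).
\end{equation}

Next we bound $|F(j)|$ from below on average. The vector $g_i(j)=\log(2R_i/|j-\beta_i|)$ is non-negative and lies in $W$. We claim that $\sum_{j\in J'}g_i(j)\ll N$. If $|\beta_i|\geq2N$, then $g_i\leq\log4$. Otherwise, let $j_0$ be an element of $J$ nearest to $\beta_i$. For $j\neq j_0$ we have $g_i(j)\leq\log(8N/|j-j_0|)$, so the sums of $g_i(j)$ and of $g_i(j)^2$ over $j\neq j_0$ are both $O(N)$. If $j_0\in J'$, then~\eqref{spike} gives $g_i(j_0)\ll\sqrt N$. The claim follows, and hence
\begin{equation}\label{total}
\sum_{j\in J'}\log|F(j)|\geq D|J'|(\log N+h)-O(DN).
\end{equation}
For $j\in J'$, all prime factors of $F(j)$ are less than $N$. Comparing~\eqref{total} with the case $Y=N$ of~\eqref{smooth}, and using $|J'|\log N\geq N\log N-3N$, we obtain $h\ll1$.

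To bound $D$, let $K\geq2$ be an integer, let $\mathcal P$ be the set of primes in $(N/K,N)$, and put $m(j)=\sum_{p\in\mathcal P}v_p(F(j))$. Subtracting the case $Y=N/K$ of~\eqref{smooth} from~\eqref{total} gives $\sum_{j\in J'}m(j)\log N\geq DN(\log K-O(1))$. We fix $K$ to be an absolute constant so large that
\begin{equation}\label{mass}
\Sigma:=\sum_{j\in J'}m(j)\geq\frac{8DN}{\log N}.
\end{equation}
By~\eqref{size}, for large $N$ we have $m(j)\leq2D$ and $\sum_{p\in\mathcal P}v_p(\Delta)\ll D^2$.

Let $p\in\mathcal P$ and $j\in J'$. By~\eqref{fmax} we have $f_\xi(j)^2\ll f_\xi(j)$, and for distinct $\xi,\xi'\in Z_p$
\[
f_\xi(j)f_{\xi'}(j)\ll\min\{f_\xi(j),f_{\xi'}(j)\}\leq v_p(\xi-\xi').
\]
The left side is non-zero for at most $K$ values of $j$. Thus~\eqref{gauss} yields
\begin{equation}\label{second}
\sum_{j\in J'}\sum_{p\in\mathcal P}v_p(F(j))^2\ll\Sigma+D^2 .
\end{equation}

For $j\in J'$, let $U_j$ be the restriction to $J'$ of $\sum_{p\in\mathcal P}u_{p,j}$, so that $U_j(j)=m(j)$. If $i\neq j$, then at most one $p\in\mathcal P$ divides $i-j$. Also, for given $i$ and $p$ there are at most $K$ values of $j\equiv i\pmod p$. Hence~\eqref{second} gives
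\[
\sum_{j\in J'}\ \sum_{i\in J'\setminus\{j\}}U_j(i)^2\ll\Sigma+D^2 .
\]
We apply Lemma~\ref{lev} to the restriction of $W$ to $J'$, with $g=U_j/(2D)$, and sum over $j\in J'$. As $m(j)\leq2D$, there is an absolute constant $C$ such that
\[
r+1\geq\sum_{j\in J'}\Big(\frac{m(j)}D-\frac{m(j)^2}{4D^2}\Big)-\frac{C(\Sigma+D^2)}{D^2}\geq\Big(\frac1{2D}-\frac C{D^2}\Big)\Sigma-C .
\]
If $D\geq4C$, then~\eqref{mass} gives $r+1\geq2N/\log N-C$, contrary to the hypothesis.
\end{proof}

\subsection{The case of bounded degree and height}

\begin{proposition}\label{sharp}
Suppose that $D$ and $h$ are bounded by an absolute constant. Then $r\geq(c_0-o(1))N/\log N$.
\end{proposition}

\begin{proof}
The hypothesis gives $a\ll1$, $\beta_i\ll N$ and $F(j)\ll N^D$ for $j\in J$. If $D=1$, then each prime in $(N^{2/3},N]$ divides some $F(j)$, and no $F(j)$ has two such prime factors. So $r\geq(1-o(1))N/\log N$. From now on $D\geq2$. We fix a large integer $K$ and let $N\to\infty$. The terms $o(\cdot)$ may depend on $K$.

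\smallskip
\emph{Step 1: a family of vectors.} Let $N/K<p\leq N$ and $p\nmid a\Delta$. The roots of $F$ modulo $p$ are simple, and each lifts to a root $\xi\in\Z_p$. By Lemma~\ref{erd}, the vector $f_\xi$ has $k$ non-zero entries, where $1\leq k\leq\lceil N/p\rceil$. One of them is an integer $x\geq1$ and the others equal $1$. Since $p^x\ll N^D$, we have $x\leq D$. We place all these vectors in a family $\mathcal U$, except those with $x=D=2$.

Few vectors are discarded in this way. If $F=aX^2+bX+c$ and $F(j)=ep^2$, then $0<|e|\ll K^2$ and
\[
(2aj+b)^2-4ae\,p^2=\Delta .
\]
For each $e$, this equation has $N^{o(1)}$ solutions $(j,p)$ with $j,p\leq N$. If $ae$ is a square, this follows from the divisor bound. Otherwise $2aj+b+2p\sqrt{ae}$ generates one of the $N^{o(1)}$ ideals of norm $|\Delta|$ in $\Q(\sqrt{ae})$, and each of these has $O_K(\log N)$ generators whose conjugates are $O_K(N)$.

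If $F(j)$ has a prime factor larger than $N$, then $\delta_j\in W$ by~\eqref{upj}. For each such $j$ we add to $\mathcal U$ the vector
\begin{equation}\label{big}
y_j\delta_j,\qquad y_j:=\frac1{\log N}\sum_{p>N}v_p(F(j))\log p .
\end{equation}

\smallskip
\emph{Step 2: the sum of the entries.} Let $\sigma(u)$ be the sum of the entries of $u$. Only $O(1)$ primes in $(N/K,N]$ divide $a\Delta$, and each of them divides at most $DK$ of the values $F(j)$. Therefore
\begin{equation}\label{split}
\log N\sum_{u\in\mathcal U}\sigma(u)\geq\sum_{j\in J}\log|F(j)|-\sum_{j\in J}\sum_{p\leq N/K}v_p(F(j))\log p-o(N).
\end{equation}
In the first sum on the right every term is non-negative, so we may omit the $j$ with $|j-\operatorname{Re}\beta_i|<1$ for some $i$. This leaves $M\geq N-2D$ values of $j$. For each $i$, the product of $|j-\beta_i|$ over these values is at least $\lfloor M/2\rfloor!\,\lceil M/2\rceil!$. By Stirling's formula,
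\[
\sum_{j\in J}\log|F(j)|\geq DN(\log N-1-\log2-o(1)).
\]
For the second sum we use~\eqref{gauss} and Lemma~\ref{erd}, together with $f_\xi(j_\xi)\log p\leq\log|F(j_\xi)|\ll\log N$. The prime number theorem implies $\sum_{p\leq Y}\frac{\log p}{p-1}=\log Y-\gamma+o(1)$, so this sum is at most
\[
DN\big(\log(N/K)-\gamma+o(1)\big)+O(N/K).
\]
Since $\log K+\gamma=\sum_{k=2}^K\frac1{k-1}+O(1/K)$, we deduce from~\eqref{split} that
\begin{equation}\label{sig}
\sum_{u\in\mathcal U}\sigma(u)\geq\frac{DN}{\log N}\Big(\sum_{k=2}^K\frac1{k-1}-1-\log2-O(1/K)-o(1)\Big).
\end{equation}

\smallskip
\emph{Step 3: the rank.} The supports of two members of $\mathcal U$ have at most one common point, because the product of two primes larger than $N/K$ exceeds $N$. Moreover, there is $m=D+o(1)$ with $m\geq D$ such that
\[
\sum_{u\in\mathcal U}u(j)\leq\frac{\log|F(j)|}{\log(N/K)}\leq m\qquad(j\in J).
\]
We apply Lemma~\ref{star} at each $j\in J$, sum over $j$, and multiply by $m$. A vector $u$ of the form~\eqref{big} contributes $y_j\geq\frac25\sigma(u)$. By Lemma~\ref{num}, any other vector $u$ contributes
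\[
mV_m(k,x)\geq\tfrac25\sigma(u)-\Psi(k),\qquad\Psi(k):=\tfrac{2k}5-\Phi(k).
\]
The function $\Psi$ vanishes for $k\leq4$ and increases afterwards. Each prime gives at most $D$ vectors, so
\[
m(r+1)\geq\frac25\sum_{u\in\mathcal U}\sigma(u)-D\sum_{N/K<p\leq N}\Psi(\lceil N/p\rceil).
\]
For $2\leq k\leq K$, the number of primes with $\lceil N/p\rceil=k$ is $(1+o(1))N/(k(k-1)\log N)$. Inserting~\eqref{sig}, we find
\[
\frac{r\log N}N\geq\sum_{k=2}^K\frac{\Phi(k)}{k(k-1)}-\frac25(1+\log2)-O(1/K)-o(1).
\]
Finally,
\[
\sum_{k\geq2}\frac{\Phi(k)}{k(k-1)}=\frac25\Big(1+\frac12+\frac13\Big)+\sum_{k\geq5}\frac2{k^2-1}=\frac{11}{15}+\frac9{20}=\frac{71}{60},
\]
and $\frac{71}{60}-\frac25(1+\log2)=c_0$. The result follows on taking $K$ arbitrarily large.
\end{proof}

\subsection{Proof of Theorem~\ref{rank}}

Write $P=\{c(j-\beta):j\in J\}$ with $c\neq0$. If $0\notin P$, then $\rk(P)\geq r-1$, and~\eqref{rk2} follows from Propositions~\ref{bdd} and~\ref{sharp}. As $c_0>1/2$, this implies~\eqref{rk1} for large $N$.

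If $0\in P$, then $P$ contains $\{c',2c',\dots,\lfloor N/2\rfloor c'\}$ for one of the choices $c'=\pm c$. Every prime up to $N/2$ is then a ratio of two terms of $P$, which gives~\eqref{rk1}. Equality holds for the integers in $(-N/2,N/2]$. \qed

\subsection{Proof of Theorem~\ref{main}}

The lower bound for $|B|$ follows from~\eqref{rk1}. For the upper bound we add signs to the construction in~\cite{Erdos}, and take
\[
B=\{b\in\Z:|b|\leq N^{2/3}\}\cup\{p:p\leq N/2\}.
\]
Let $1\leq t\leq N/2$. If $t$ has a prime factor $p\geq N^{1/3}$, put $u=p$. Otherwise, form $u$ by multiplying prime factors of $t$ until the product reaches $N^{1/3}$ or equals $t$. In both cases $u\in B$ and $t/u\leq N^{2/3}$, so $\pm t\in B\cdot B$. Thus $B\cdot B$ contains all the integers in $[-N/2,N/2]$. The formula for $L(n)$ follows from the prime number theorem. \qed

\section{Proof of Theorem~\ref{gap}}

In this section all implied constants may depend on $d$. Write $P=a(Q)$, where $a(x)=\alpha_0+x\cdot\alpha$ and $Q=\prod_{i=1}^d\{0,\dots,L_i\}$, and put $\lambda=\lceil(\log N)^3\rceil$.

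We begin with three reductions. By passing to a sub-box of comparable size, we may assume that $a$ does not vanish on $Q$. By fixing the coordinates with $L_i<2\lambda$, we may assume that all $L_i\geq2\lambda$. This loses a factor $O(\lambda^d)$ in $|Q|$ and can only lower the dimension. Finally, consider the $\Q$-algebra generated by the $\alpha_i$ and by the inverses of the $a(x)$ and of their non-zero differences. It has a homomorphism to $\overline{\Q}$, which preserves properness and all multiplicative relations. So we may assume that the $\alpha_i$ lie in a number field $E$. It now suffices to prove that $r:=\rk(a(Q))$ satisfies
\begin{equation}\label{goal}
r+1\gg|Q|\,\lambda^{-2d-5}.
\end{equation}

\subsection{Levels}

For each place $v$ of $E$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and let $n_v=[E_v:\Q_v]/[E:\Q]$. Put
\[
s_v=\max_{x\in Q}|a(x)|_v,\qquad g_v(x)=\log\frac{s_v}{|a(x)|_v}\geq0,\qquad H=\sum_v n_v\log s_v .
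\]
By the product formula, $\sum_v n_vg_v(x)=H$ for every $x\in Q$. The vectors $g_v$ span a space $W\subseteq\R^Q$ of dimension at most $r+1$.

A \emph{level} is a pair $\omega=(v,s)$ with $0<s<s_v$, and we give the set of levels the measure $n_v\,ds/s$. Let
\[
S_\omega=\{x\in Q:|a(x)|_v\leq s\},\qquad\Lambda_\omega=\{z\in\Z^d:|z\cdot\alpha|_v\leq\epsilon_vs\},
\]
where $\epsilon_v=1$ for finite $v$ and $\epsilon_v=2$ for infinite $v$. Then $S_\omega-S_\omega\subseteq\Lambda_\omega$, and for each $x\in Q$ the levels with $x\in S_\omega$ have measure $H$.

Let $U=\prod_i\{0,\dots,\lfloor L_i/\lambda\rfloor\}$, so that $|U|\asymp|Q|/\lambda^d$. Let $z\in U-U$ be non-zero. Then $z\cdot\alpha\neq0$, and both $z$ and $\lambda z$ lie in $Q-Q$. Hence $|z\cdot\alpha|_v\leq s_v$ for finite $v$, and $|z\cdot\alpha|_v\leq2s_v/\lambda$ for infinite $v$. The product formula now gives
\begin{equation}\label{meas}
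\operatorname{meas}\{\omega:z\in\Lambda_\omega\}=H+\log2,\qquad\operatorname{meas}\{\omega:v\text{ finite},\ z\in\Lambda_\omega\}\leq H-\log(\lambda/2).
\end{equation}
In particular $H\geq1$.

Let $Y$ be the difference of two independent uniform elements of $U$. Let $X=X_0+Y$, where $X_0$ is independent of $Y$ and uniform in $\{x\in Q:x+U-U\subseteq Q\}$. Then $X\in Q$, and $\PP(X=x)\ll1/|Q|$ for all $x$. We call a level \emph{large} if $|S_\omega|>K:=\lambda^{d+1}$. The large levels play the role of the small primes in the previous section.

\begin{proposition}\label{levels}
For large $N$ we have
\[
T:=\int_{\omega\text{ large}}\PP(X\in S_\omega)\,d\omega\leq H-\frac H\lambda .
\]
\end{proposition}

\begin{proof}
Cut the $i$-th side of $Q$ into $O(\lambda)$ intervals of $\lfloor L_i/(2\lambda)\rfloor+1$ consecutive integers, the last one possibly shorter. This divides $Q$ into $O(\lambda^d)$ cells, and an affine hyperplane meets $O(\lambda^{d-1})$ of them. If $z$ is a difference of two points in one cell, then $\PP(Y=z)\geq2^{-d}/|U|$. So if some cell contains $m\geq2$ points of $S_\omega$, then
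\begin{equation}\label{cell}
\PP(Y\in\Lambda_\omega\setminus\{0\})\gg m/|U|.
\end{equation}
We divide the large levels into three classes.

(a) $S_\omega$ lies in an affine hyperplane. We can take $m\gg|S_\omega|/\lambda^{d-1}$ in~\eqref{cell}, which gives $\PP(X\in S_\omega)\ll\lambda^{-1}\PP(Y\in\Lambda_\omega\setminus\{0\})$. By~\eqref{meas}, these levels contribute $O(H/\lambda)$ to $T$.

(b) $S_\omega$ lies in no affine hyperplane, and $v$ is infinite. If $s\leq s_v/2$, then $L_i|\alpha_i|_v\geq s_v/(2d)$ for some $i$. Integrating first in the $i$-th coordinate, we get $\vol(\operatorname{conv}S_\omega)\ll|Q|s/s_v$. Lemma~\ref{bli} with $\Lambda=\Z^d$ gives $\PP(X\in S_\omega)\ll s/s_v$, and this is trivial for $s>s_v/2$. These levels contribute $O(1)$.

(c) $S_\omega$ lies in no affine hyperplane, and $v$ lies above a prime $p$. Now $\Lambda_\omega$ is a subgroup of $\Z^d$ whose index $\Delta$ is a power of $p$. We have $\Delta\neq1$, since $S_\omega\neq Q$. Lemma~\ref{bli} gives $|S_\omega|\ll|Q|/\Delta$, so $p\leq\Delta\ll|Q|$ and $\PP(X\in S_\omega)\ll1/p$. Also $\Delta\Z^d\subseteq\Lambda_\omega$ implies $s_v\leq\Delta s\ll|Q|s$. Hence these levels contribute $O(\sum_{p\ll N}(\log N)/p)=O((\log N)^2)$.

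Altogether $T\ll H/\lambda+(\log N)^2$. If $H>\lambda$, this gives $T\leq H/2$, as required.

Suppose that $H\leq\lambda$, and let $\omega$ be a large level with $v$ finite. Then $S_\omega$ lies in a coset of $\Lambda_\omega$. By the Cauchy--Schwarz inequality, $Y$ is at least as likely to lie in $\Lambda_\omega$ as in any other coset. Also~\eqref{cell} holds with $m\gg\lambda$, while $\PP(Y=0)=1/|U|$. Therefore
\[
\PP(X\in S_\omega)\leq\PP(Y\in\Lambda_\omega)\leq(1+O(1/\lambda))\,\PP(Y\in\Lambda_\omega\setminus\{0\}).
\]
We integrate this using~\eqref{meas}, and use (a) and (b) for the infinite places. The result is $T\leq H-\log\lambda+O(1)\leq H-1\leq H-H/\lambda$.
\end{proof}

\subsection{Proof of Equation~\eqref{goal}}

For $x\in Q$, let $t(x)\leq H$ be the measure of the levels that are not large and satisfy $x\in S_\omega$. By Proposition~\ref{levels}, the mean of $t(X)$ is at least $H/\lambda$. Hence, for some $c=c(d)>0$,
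\[
\sum_{x\in Q}t(x)\geq c|Q|H/\lambda .
\]
For fixed $v$ the sets $S_\omega$ are nested, so $v$ contributes to $t(x)$ for at most $K$ points $x$. By Lemma~\ref{lev}, each such contribution is at most
\[
n_vg_v(x)\leq n_v\sqrt{\ell(x)}\,\sum_{x'\in Q}g_v(x').
\]
Let $\varepsilon=(c/(2K\lambda))^2$. The points with $\ell(x)\leq\varepsilon$ contribute at most $K\sqrt\varepsilon\,|Q|H=c|Q|H/(2\lambda)$ to $\sum_x t(x)$. There are therefore at least $c|Q|/(2\lambda)$ points with $\ell(x)>\varepsilon$, and
\[
r+1\geq\sum_{x\in Q}\ell(x)\gg\frac{|Q|}{K^2\lambda^3}=\frac{|Q|}{\lambda^{2d+5}}.
\]
This proves~\eqref{goal}. The statement about product sets follows from $\rk(P)\leq n$ and $N\leq n^2$. \qed

\section{Proof of Theorem~\ref{ff}}

We transfer the problem to characteristic zero. Cycles in the graph below were used in~\cite{Zh1,Zh2}, and the lifting of polynomial congruences of small height is in the spirit of~\cite{BGKS}.

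After discarding about half of the terms if necessary, we may assume that the progression avoids $0$. Write it as $\{c(j-\beta):1\leq j\leq N\}$ with $c,\beta\in\F_p$. We may assume that $N$ is large, and we note that $2N\leq n(n+1)\leq n^3$. Form a bipartite graph on two copies of $B$ by choosing, for each $j$, one edge $(b,b')$ with $bb'=c(j-\beta)$, and label this edge $j$.

As in the greedy construction of spanners~\cite{ADDJS}, let $\mathcal H$ be a maximal set of edges containing no cycle of length at most $2k$. Then
\begin{equation}\label{moore}
|\mathcal H|\leq(2n)^{1+1/k}+2n .
\end{equation}
Indeed, otherwise $\mathcal H$ has a subgraph of minimum degree greater than $(2n)^{1/k}+1$, and the non-backtracking paths of length $k$ from one of its vertices have more than $2n$ distinct endpoints.

If $\mathcal H$ contains every edge, we are done. Each edge $j\notin\mathcal H$ forms a cycle of length at most $2k$ with edges of $\mathcal H$. Let $I_j$ and $I_j'$ be the two sets of alternate edges of this cycle, and put
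\[
G_j(X)=\prod_{i\in I_j}(i-X)-\prod_{i\in I_j'}(i-X)\in\Z[X].
\]
Then $G_j(\beta)=0$ in $\F_p$. The polynomial $G_j$ is non-zero and has degree less than $k$. The absolute values of its coefficients sum to at most $2(N+1)^k\leq(2N)^k$.

We claim that the $G_j$ have a common complex root. If not, then one of them is coprime to a rational linear combination of them. By B\'ezout's identity, $1$ is then a rational linear combination of the polynomials $X^sG_j$ with $0\leq s<k$. These lie in a space of dimension $2k-1$. Applying Cramer's rule to a linearly independent subfamily, we find an integer linear combination of them that equals a non-zero integer $\Delta$ with
\[
|\Delta|\leq(2N)^{k(2k-1)}\leq n^{6k^2}<p .
\]
Evaluating at $\beta$ modulo $p$ gives $p\mid\Delta$, a contradiction.

Let $\beta'\in\C$ be a common root. Since $I_j$ and $I_j'$ are disjoint, no factor in $G_j(\beta')$ can vanish. Each $j-\beta'$ with $j\notin\mathcal H$ therefore lies in the group generated by the non-zero numbers $i-\beta'$ with $i\in\mathcal H$. By Theorem~\ref{rank} and~\eqref{moore},
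\[
\frac N{\log N}\ll\rk\{j-\beta':1\leq j\leq N\}\leq|\mathcal H|\ll n^{1+1/k}.
\]
As $\log N\ll\log n$, the theorem follows. \qed

\end{document}
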